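# Irreducible characters of the rational Cherednik algebra of $GL_n(\mathbb F_q)$ in defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balagović and Chen computed the irreducible characters in category $\mathcal O$ for the rational Cherednik algebra of $GL_2(\mathbb F_p)$ in odd characteristic $p$, for generic $c$. We compute them for $GL_n(\mathbb F_q)$, for every $n\ge2$, every prime power $q$ and every lowest weight. For $t=0$ we treat all parameters $c$. For $t=1$ we treat all $c$ outside $(p-1)(q-1)$ explicit hyperplanes. We also determine exactly which parameters are generic.

## 1. Introduction

### Setting

Let $k$ be algebraically closed of characteristic $p$, and let $q=p^r$ and $n\ge 2$. Let $V=\mathfrak h^*$ have basis $x_1,\dots,x_n$, with dual basis $y_1,\dots,y_n$ of $\mathfrak h$. Put
$$G=GL_n(\mathbb F_q)\subset\mathbf G=GL(V),\qquad S=k[x_1,\dots,x_n],\qquad \delta=\wedge^nV.$$

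Two reflections of $G$ are conjugate exactly when they have the same determinant on $V$. So a parameter is a family $c=(c_b)_{b\in\mathbb F_q^\times}$, and we write $c_s=c_{\det s}$. The algebra $H_{t,c}$ is the quotient of $kG\ltimes T(V\oplus\mathfrak h)$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=t(x,y)-\sum_s c_s\,((1-s)x,y)\,s .$$
After rescaling we may assume $t\in\{0,1\}$.

For a simple $kG$-module $\tau$, the Verma module $M(\tau)=S\otimes\tau$ has a unique simple graded quotient $L(\tau)$, which is finite dimensional. Up to grading shift, these are all the simple objects of category $\mathcal O$ [BC1]. The character of a graded module $N$ is $\chi_N(z)=\sum_d[N_d]z^d$, with coefficients in the Grothendieck ring of $kG$.

### Previous results

The character of $L(\tau)$ was known in these cases:

* $n=2$, $q=p$ odd, all $\tau$, and $c$ in an unspecified dense open set (the main theorem of Balagović–Chen [BC2]);
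* all $n,q,t,c$, with $\tau$ trivial (Balagović–Chen [BC1]);
* $n=q=2$, where $G=S_3$, for all $t,c,\tau$ (Balagović–Barnes [BB], and earlier work cited there).

I know of no earlier determination of all the irreducible characters when $n\ge3$ or $q\ne p$.

### New results

Let $F(\lambda)$ be the simple $\mathbf G$-module of highest weight $\lambda$, where $x_i$ has weight $\varepsilon_i$. Put $\rho=(n-1,\dots,1,0)$ and $\omega_i=\varepsilon_1+\dots+\varepsilon_i$. The Steinberg module is $\mathrm{St}=F((q-1)\rho)$. For $j\in\mathbb Z/(q-1)$ set
$$\mathrm{St}_j=\mathrm{St}\otimes\delta^j,\qquad \kappa_j=\sum_{b\in\mathbb F_q^\times}c_b\,b^j .$$
The $\kappa_j$ are linear coordinates on the parameter space. Also put
$$\nu=\frac{q^n-1}{q-1},\qquad e=\begin{cases}1&\text{if }t=0,\\ p&\text{if }t=1.\end{cases}$$

**Theorem A.** *Suppose $\kappa_j\notin t\mathbb F_p$. Let $m$ be the least positive integer with $\kappa_{j+m}+tm=\kappa_j$, so that $m\le e(q-1)$. Then*
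$$\chi_{L(\mathrm{St}_j)}(z)=\chi_S(z)\,[\mathrm{St}_j]\,\bigl(1-[\delta^m]z^{m\nu}\bigr)\prod_{a=1}^{n-1}\bigl(1-z^{e(q^a-1)}\bigr).$$
*In particular, $\dim L(\mathrm{St}_j)=m\,e^{n-1}|SL_n(\mathbb F_q)|$.*

Write $\sigma^{(e)}$ for the twist of a module $\sigma$ by $(g_{ab})\mapsto(g_{ab}^e)$. For $0\le i\le n$ define
$$\tau_{i,j}=F((q-1)\rho-\omega_i)^{(e)}\otimes\delta^j .$$
As $G$-modules, $\tau_{0,j}\cong\mathrm{St}_j\cong\tau_{n,j+e}$. The $\tau_{i,j}$ with $1\le i\le n$ are simple and pairwise non-isomorphic. Let $X(z)$ be the character of $S/(x_1^e,\dots,x_n^e)$, so $X=1$ if $t=0$.

**Theorem B.** *If $t=1$, assume that no $\kappa_j$ lies in $\mathbb F_p^\times$. If $t=0$, let $c$ be arbitrary. For every simple $kG$-module $\tau$ not covered by Theorem A,*
$$\chi_{L(\tau)}(z)=X(z)\,r_\tau(z^e),$$
*where $r_\tau$ is given by the following table.*

| $\tau$ | condition | $r_\tau(z)$ |
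|---|---|---|
| $\tau_{i,j}$, $2\le i\le n$ | $\kappa_j\ne0$ | $[\tau]+[\tau_{i-1,j}]z$ |
| $\tau_{1,j}$ | $\kappa_j\ne0$, $\kappa_{j+e}=0$ | $[\tau]+[\mathrm{St}_j]z$ |
| $\tau_{1,j}$ | $\kappa_j\kappa_{j+e}\ne0$, $q>2$ | $[\tau]+[\mathrm{St}_j]z+[\tau_{n-1,j+e}]z^2$ |
| $\tau_{1,0}$ | $\kappa_0\ne0$, $q=2$ | $[\tau]+[\mathrm{St}](z+z^2)+[\tau_{n-1,0}]z^3$ |
| all other cases | | $[\tau]$ |

**Theorem C.** *All the characters $\chi_{L(\tau)}$ take their generic values if and only if $0,\kappa_0,\dots,\kappa_{q-2}$ are pairwise distinct modulo $t\mathbb F_p$. In that case $m=e(q-1)$ and $\dim L(\mathrm{St}_j)=e^n|G|$.*

For $n=2$, $q=p$ odd and generic $c$, Theorems A and B give the main theorem of [BC2]. In the notation of that paper, $\det=\delta^{-1}$, $S^{p-1}\mathfrak h=\mathrm{St}$, $S^{p-2}\mathfrak h=\tau_{1,1}$ and, for $t=1$, $\chi_{S^{(p)}\mathfrak h^*}=X$.

The only parameters not treated completely are those with $t=1$ and some $\kappa_j\in\mathbb F_p^\times$. We show in §5 that the conclusion of Theorem B fails at each of them.

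Two ideas come from [BC2]: the Euler element separates the Steinberg modules from the others, and finite dimensionality forces the numerator of a character to vanish at eigenvalues of group elements. We replace the rank-two computations of singular vectors in [BC2] by $p$-curvature and shift operators (§3), and by divided difference operators and restriction to a Levi subgroup (§4).

## 2. Preliminaries

All $\mathbf G$-modules are rational. Let $\mathbf U\subset\mathbf G$ and $U\subset G$ be the upper unitriangular subgroups, and let $\mathbf U_r$ be the $r$-th Frobenius kernel of $\mathbf U$. Let $P\subset G$ be the stabilizer of $\ell_1=\mathbb F_qx_1$. It has unipotent radical $U_1$ and Levi factor $\mathbb F_q^\times\times GL_{n-1}(\mathbb F_q)$. A weight $\lambda$ is *restricted* if $0\le\lambda_i-\lambda_{i+1}\le q-1$ for all $i$. We use four standard facts.

**(F1)** The simple $kG$-modules are the $F(\lambda)$ with $\lambda$ restricted, taken modulo $(q-1)\mathbb Z\omega_n$ [He, §2.1].

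**(F2)** (Smith, Cabanes; see [He, §2.1].) For restricted $\lambda$, the space $F(\lambda)^U$ is the highest weight line, and
$$F(\lambda)^{U_1}\cong F(\lambda_1)\boxtimes F(\lambda_2,\dots,\lambda_n),\qquad F(\lambda)_{U_1}\cong F(\lambda_n)\boxtimes F(\lambda_1,\dots,\lambda_{n-1}).$$
The map to the coinvariants is the projection onto the weight spaces with first coordinate $\lambda_n$.

**(F3)** For restricted $\lambda$, the space $F(\lambda)^{\mathbf U_r}$ is the highest weight line, and $F(\lambda+q\lambda')\cong F(\lambda)\otimes F(\lambda')^{(q)}$ for dominant $\lambda'$ [J, II.3].

**(F4)** $\mathrm{St}$ is a Weyl module and is free of rank one over $kU$. It is the reduction of the ordinary Steinberg representation, whose character is nonzero exactly on the semisimple elements [J, II.3], [Hu, Ch. 9].

### Sums of reflections

Throughout, $\ell=\mathbb F_q\alpha$ runs over the $\nu$ lines of $V_{\mathbb F_q}=\bigoplus\mathbb F_qx_i$, with a chosen generator $\alpha$. Let $G_\ell=\{g\in G:(g-1)V\subset k\alpha\}$, and let $U_\ell$ be its subgroup of elements of determinant $1$. Thus $U_{\ell_1}=U_1$. Put
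$$u_\ell=\sum_{g\in U_\ell}g,\qquad a_\ell=\sum_{g\in G_\ell}c_{\det g}\,g,\qquad Z=\sum_\ell a_\ell=c_1+\sum_sc_ss .$$
The last equality uses $\nu\equiv1\pmod p$. Group elements act diagonally on tensor products. The Dunkl operator by which $y\in\mathfrak h$ acts on $M(\tau)$ is
$$D_y=t\partial_y+\sum_\ell\frac{\alpha(y)}{\alpha}\,(a_\ell-1\otimes a_\ell).\tag{1}$$

The *level* of a weight vector is the first coordinate of its weight. The *width* of a finite dimensional $\mathbf G$-module is its largest level minus its smallest. Width is additive in tensor products, and $F(\lambda)$ has width $\lambda_1-\lambda_n$. Put $h=(n-1)(q-1)$.

**Lemma 1.**

(a) *$u_\ell$ and $a_\ell$ kill every $\mathbf G$-module of width less than $h$. In particular they kill every simple $kG$-module other than the $\mathrm{St}_j$.*

(b) *On $\mathrm{St}_j$, the operator $u_{\ell_1}$ has weight $(h,1-q,\dots,1-q)$. Moreover $a_\ell=\kappa_ju_\ell$ and $\sum_\ell u_\ell=1$ on $\mathrm{St}_j$.*

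(c) *For a subspace $W\subset V_{\mathbb F_q}$, the element $Z_W=\sum_{\ell\subset W}u_\ell$ commutes with each $u_\ell$ with $\ell\subset W$. It is nilpotent if $W\neq V_{\mathbb F_q}$.*

*Proof.* The elements of $U_1$ are $g(b)=1+\sum_{i\ge2}b_iE_{1i}$ with $b_i\in\mathbb F_q$. On a $\mathbf G$-module, $g(b)$ is a polynomial in the $b_i$, and the coefficient of $\prod b_i^{m_i}$ has weight $\sum m_i(\varepsilon_1-\varepsilon_i)$. Summing over $b$ kills this term unless each $m_i$ is a positive multiple of $q-1$. So no term survives if the width is less than $h$. If the width is $h$, only the term with all $m_i=q-1$ can survive.

With $d_b=\operatorname{diag}(b,1,\dots,1)$ we have
$$a_{\ell_1}=\sum_bc_bd_b\,u_{\ell_1}=u_{\ell_1}\sum_bc_bd_b.\tag{2}$$
The element $d_b$ acts by $b^j$ on the top level of $\mathrm{St}_j$. Since $G$ is transitive on lines, this proves (a) and all of (b) except the last identity. That identity holds because $\sum u_\ell$ is $1$ plus the class sum of transvections, which acts by zero by (F4).

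For (c), the groups $U_\ell$ with $\ell\subset W$ lie in the stabilizer $P_W$ of $W$, and $Z_W$ is central in $kP_W$. If $W$ is proper, each such $U_\ell$ meets the unipotent radical of $P_W$ nontrivially. That radical acts trivially on every simple $kP_W$-module. So $u_\ell$ kills all these modules and lies in the Jacobson radical of $kP_W$. ∎

Thus the central element $Z$ acts on a simple module $\sigma$ by a scalar $\zeta(\sigma)$, with $\zeta(\mathrm{St}_j)=\kappa_j$ and $\zeta(\sigma)=0$ otherwise. By (1), on $M(\tau)$ we have
$$\sum_ix_iD_{y_i}=t\deg+Z-\zeta(\tau).\tag{3}$$

### Numerators

Let $\Lambda(z)=\sum_a(-z)^a[\wedge^aV]=\chi_S(z)^{-1}$. For a finite dimensional graded module $N\ne0$, put $K_N=\chi_N\Lambda$. This is a polynomial, and the top degree of $N$ is $\deg K_N-n$.

We identify $\overline{\mathbb F}_p^{\,\times}$ with the complex roots of unity of order prime to $p$, and evaluate classes of modules by their Brauer characters. If $g\in G$ is semisimple with eigenvalues $\gamma_1,\dots,\gamma_n$ on $V$, then
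$$\prod_i(1-\gamma_iz)\ \text{ divides }\ K_N(z)(g)\ \text{ in }\mathbb C[z].\tag{4}$$

**Lemma 2.** *If $\sigma$ is simple and $[\sigma]z^d$ occurs in $K_{L(\tau)}$, then $\zeta(\sigma)+td=\zeta(\tau)$.*

*Proof.* $K_{L(\tau)}$ is the Euler characteristic of the Koszul complex $L(\tau)\otimes\wedge^\bullet V$, whose differential is $\partial=\sum x_i\otimes\iota_{y_i}$. Put $\partial'=\sum y_i\otimes(x_i\wedge\cdot)$. Then
$$\partial\partial'+\partial'\partial=\sum_ix_iy_i\otimes1+\sum_{i,b}[y_b,x_i]\otimes(x_b\wedge\cdot)\,\iota_{y_i}.$$
For a reflection $s$, the derivation of $\wedge^\bullet V$ extending the rank one map $s-1$ is $s-1$ itself. So on $L(\tau)\otimes\wedge^aV$ the second sum equals $ta+Z-Z\otimes1$. By (3), the whole expression is $td+Z-\zeta(\tau)$ in total degree $d$. It acts by zero on homology. ∎

The *socle* of a graded module $N$ will mean $\{f\in N:Vf=0\}$.

**Lemma 3.** *Let $N$ be a finite dimensional graded quotient of $M(\tau)$ whose socle is a simple $G$-module. If the top degree of $L(\tau)$ is at least that of $N$, then $N=L(\tau)$.*

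*Proof.* The socle contains the top graded piece, so equals it. Every nonzero submodule meets the socle, so contains it. Hence the kernel of $N\to L(\tau)$ is zero. ∎

### The Casimir operator

For a finite dimensional $\mathbf G$-module $Y$, define a $\mathbf G$-endomorphism of $V\otimes Y$ by
$$\Omega(x_i\otimes w)=\sum_bx_b\otimes E_{ib}w,$$
where $E_{ib}\in\mathfrak{gl}_n$ acts through the Lie algebra.

**Lemma 4.** *Let $f=\sum_{i\le b}x_i\otimes w_i$ be a $\mathbf U$-fixed weight vector and an eigenvector of $\Omega$, with $w_b\ne0$ of weight $\lambda$. Then the eigenvalue is $\lambda_b-b+1$. Consequently all eigenvalues of $\Omega$ lie in $\mathbb F_p$.*

*Proof.* For $i<b$, the equation $E_{ib}f=0$ gives $E_{ib}w_i=-w_b$. So the $x_b$-component of $\Omega f$ is $\sum_{i\le b}E_{ib}w_i=(\lambda_b-b+1)w_b$. Every eigenspace is a $\mathbf G$-submodule, so contains such an $f$. ∎

## 3. Proof of Theorem A

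Let $M=S\otimes\mathrm{St}$ and $\Delta=\prod_\ell\alpha$. Up to a scalar, $\Delta$ is the Moore determinant $\det(x_i^{q^{a-1}})_{a,i=1}^n$. It has degree $\nu$ and spans a copy of $\delta$. On $M[\Delta^{-1}]$ define
$$\nabla^\kappa=t\,d-\kappa\,\theta,\qquad\theta=\sum_\ell\frac{d\alpha}{\alpha}\otimes u_\ell .$$
By (1) and Lemma 1(b), on $M(\mathrm{St}_j)$ we have
$$D_y=\nabla^{\kappa_j}_y+\sum_\ell\alpha(y)\alpha^{-1}a_\ell .$$
So an $S$-linear $G$-map $M(\mathrm{St}_{j'})\to M(\mathrm{St}_j)$ intertwining $\nabla^{\kappa_{j'}}$ and $\nabla^{\kappa_j}$ is an $H_{t,c}$-homomorphism.

The operators $\nabla^\kappa_y$ commute, by the usual argument for Knizhnik–Zamolodchikov connections. Indeed $d\theta=0$ and $\theta\wedge\theta=\sum_W\theta_W\wedge\theta_W$, where $W$ runs over the planes in $V_{\mathbb F_q}$ and $\theta_W$ is the sum over $\ell\subset W$. For a basis $\alpha_0,\alpha_1$ of $W$ we can write
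$$\theta_W=Z_W\,d\alpha_0/\alpha_0+B\,d(\alpha_1/\alpha_0),$$
where $B$ is a combination of the $u_\ell$, $\ell\subset W$, with rational function coefficients. So $\theta_W\wedge\theta_W=0$ by Lemma 1(c).

For the rest of this section, $\kappa\notin t\mathbb F_p$.

### 3.1. Commuting endomorphisms

Write $\nabla=\nabla^\kappa$. For a derivation $\xi$ of $S$, put $\Psi(\xi)=\nabla_\xi$ if $t=0$. If $t=1$, let $\Psi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}$ be the $p$-curvature. In both cases $\Psi(\xi)$ is $S$-linear and
$$\Psi(\xi)=\sum_i\xi(x_i)^e\,\nabla_{y_i}^e.\tag{5}$$
For $t=1$ this is the $p$-linearity of the $p$-curvature of an integrable connection [Ka, §5]. By (5), the $\Psi(\xi)$ commute with each other and with $\nabla$. They are also intertwined by any $S$-linear map that intertwines two such connections.

Let $\xi_a=\sum_ix_i^{q^a}\partial_{y_i}$ for $a\ge0$. Then $\xi_a(\alpha)=\alpha^{q^a}$ for $\alpha\in V_{\mathbb F_q}$. So $\xi_a$ is $G$-invariant, and
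$$\nabla_{\xi_a}=t\xi_a-\kappa\sum_\ell\alpha^{q^a-1}\otimes u_\ell$$
preserves $M$. Put $\Phi_a=\Psi(\xi_a)$.

For $a\ge1$ we have $\xi_a^p=0$, so $\Phi_a=\nabla_{\xi_a}^e$. This is an $S$-linear $G$-endomorphism of $M$ of degree $e(q^a-1)$. Since $\nabla_{\xi_0}=t\deg-\kappa$, the operator $\Phi_0$ is a nonzero scalar: $-\kappa$ if $t=0$, and $\kappa-\kappa^p$ if $t=1$.

**Lemma 5.** *Let $0\ne v\in\mathfrak h$ with $\Delta(v)=0$. Some linear combination of $\Phi_1,\dots,\Phi_{n-1}$ is invertible on the fibre of $M$ at $v$.*

*Proof.* The subspace $W=\{\alpha\in V_{\mathbb F_q}:\alpha(v)=0\}$ is nonzero and proper. So the values $\alpha(v)$, $\alpha\in V_{\mathbb F_q}$, form an $\mathbb F_q$-subspace $A\subset k$ of dimension at most $n-1$. Consider the $\mathbb F_q$-linear polynomial
$$f(T)=T\prod_{0\ne\beta\in A}(1-T/\beta)=T+\sum_{a=1}^{n-1}b_aT^{q^a}$$
and the derivation $\xi=\xi_0+\sum b_a\xi_a$. Then $\xi(\alpha)=f(\alpha)$ for $\alpha\in V_{\mathbb F_q}$, so $\xi$ vanishes at $v$. Since $f'=1$, we have $\xi^p=\xi$.

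The polynomial $f(\alpha)/\alpha$ has value $1$ at $v$ if $\ell\subset W$, and $0$ otherwise. So $\nabla_\xi$ induces $-\kappa Z_W$ on the fibre, and this is nilpotent by Lemma 1(c). Hence $\Psi(\xi)=\Phi_0+\sum b_a^e\Phi_a$ is nilpotent on the fibre. As $\Phi_0$ is a nonzero scalar, $\sum b_a^e\Phi_a$ is invertible there. ∎

### 3.2. Shift operators

The next lemma gives analogues of Opdam's shift operators. See [EV] for shift operators in relation to $p$-curvature.

**Lemma 6.** *For $f\in S_d$ there is an $S$-linear map $\Sigma_f^\kappa:M\to M$ of degree $d$, linear and $G$-equivariant in $f$, with*
$$\nabla^\kappa\,\Sigma^\kappa_f=\Sigma^\kappa_f\,\nabla^{\kappa-td}.$$
*If $f$ is a product of linear forms, then $\Sigma_f^\kappa$ is invertible on the fibre at every $v$ with $f(v)\neq0$.*

*Proof.* For $t=0$ take multiplication by $f$. Let $t=1$ and put $a=\kappa+h-1\notin\mathbb F_p$. By Lemma 4, $T=(a-\Omega)^{-1}$ exists on $M_1=V\otimes\mathrm{St}$. For $x\in V$, define the $S$-linear map $\Sigma^\kappa_x$ by
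$$\Sigma_x^\kappa(1\otimes w)=T(x\otimes w).$$
Let $\bar V=\langle x_2,\dots,x_n\rangle$, and let $\bar\Omega$ be the Casimir operator of $GL(\bar V)$ on $\bar V\otimes\mathrm{St}$.

*Step 1. With $u=1\otimes u_\ell$, the operator $C_\ell=(\kappa-1)Tu-\kappa uT$ has image in $\alpha\otimes\mathrm{St}$.*

We may take $\alpha=x_1$. Let $\mathrm{St}^0,\dots,\mathrm{St}^h$ be the level spaces of $\mathrm{St}$. The operator $C_\ell$ raises the level by $h$, and all vectors of level greater than $h$ lie in $x_1\otimes\mathrm{St}$. So it suffices to consider $\eta_0$ in the level zero space $\bar V\otimes\mathrm{St}^0$. On this space $\Omega=\bar\Omega$.

The operator $u_\ell$ on $\mathrm{St}$ is a weight vector and commutes with $GL_{n-1}(\mathbb F_q)$. Conjugating by the diagonal torus of $\mathbf G$ shows that it commutes with all root subgroups of $GL(\bar V)$. By Lemma 1(b), $[E_{ii},u_\ell]=u_\ell$ for $i\ge2$. Therefore
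$$\bar\Omega u=u(\bar\Omega+1).\tag{6}$$

On $\bar V\otimes\mathrm{St}^h$ define $\iota(x_i\otimes w)=x_1\otimes E_{i1}w$. For $w\in\mathrm{St}^h$ and $b\ge2$ we have $E_{1b}w=0$, so $E_{1b}E_{i1}w=[E_{1b},E_{i1}]w$. For $\eta\in\bar V\otimes\mathrm{St}^h$ this gives
$$\Omega\eta=\bar\Omega\eta+\iota\eta,\qquad\Omega\iota\eta=(h-\bar\Omega)\eta+(h-1)\iota\eta .$$
Hence
$$(a-\Omega)(\kappa\eta+\iota\eta)=(\kappa-1)(a+1-\bar\Omega)\eta .$$
Take $\eta=uT\eta_0$. By (6), the right side is $(\kappa-1)u\eta_0$. Applying $T$ gives $C_\ell\eta_0=\iota\eta\in x_1\otimes\mathrm{St}$.

*Step 2. Intertwining.* The map $\nabla_y^\kappa\Sigma_x^\kappa-\Sigma_x^\kappa\nabla_y^{\kappa-1}$ is $S$-linear. By Step 1, its value on $1\otimes w$ is
$$\partial_yT(x\otimes w)+\sum_\ell\frac{\alpha(y)}\alpha C_\ell(x\otimes w)=\partial_y\Bigl(T+\sum_\ell C_\ell\Bigr)(x\otimes w).$$
This is zero, because $\sum u_\ell=1$ gives $\sum C_\ell=-T$.

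*Step 3. Invertibility.* Suppose $x(v)\ne0$. By $\mathbf G$-equivariance and scaling, we may assume $x=x_1$ and $v=y_1$. The map on the fibre is then the first diagonal block of $(a-\Omega)^{-1}$ for the decomposition $(x_1\otimes\mathrm{St})\oplus(\bar V\otimes\mathrm{St})$. This block is invertible because the complementary block $a-\bar\Omega$ of $a-\Omega$ is invertible, by Lemma 4 for $GL(\bar V)$.

*Step 4. $\Sigma_x^\kappa\Sigma_{x'}^{\kappa-1}$ is symmetric in $x$ and $x'$.*

On $V\otimes V\otimes\mathrm{St}$, let $\Omega_i$ be $\Omega$ acting on the $i$-th copy of $V$ and on $\mathrm{St}$. Let $\pi$ swap the two copies of $V$. Then $\Sigma_x^\kappa\Sigma_{x'}^{\kappa-1}(1\otimes w)$ is the image in $S_2\otimes\mathrm{St}$ of $B^{-1}(x\otimes x'\otimes w)$, where
$$B=(a-1-\Omega_2)(a-\Omega_1).$$
It suffices to show that $B$ preserves the finite dimensional space $\operatorname{im}(1-\pi)$.

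Put $X_1=\Omega_2$ and $X_2=\Omega_1+\pi$. They commute, since $X_2$ is the Casimir operator for $Y=V\otimes\mathrm{St}$ and $X_1$ comes from a $\mathbf G$-endomorphism of $Y$. They satisfy the degenerate affine Hecke relations
$$\pi X_1=X_2\pi-1,\qquad\pi X_2=X_1\pi+1.$$
So $(a-1-X_1)(a-1-X_2)$ commutes with $\pi$. This operator agrees with $B$ on $\operatorname{im}(1-\pi)$, where $\pi=-1$. This proves Step 4.

For linear forms $l_1,\dots,l_d$, put
$$\Sigma^\kappa_{l_1\cdots l_d}=\Sigma_{l_1}^\kappa\Sigma_{l_2}^{\kappa-1}\cdots\Sigma_{l_d}^{\kappa-d+1}.$$
This expression is multilinear and symmetric, so it extends to $S_d$. Steps 2 and 3 give the stated properties. ∎

### 3.3. A quotient with the required character

Take $\kappa=\kappa_j$ and put $\Pi(z)=\prod_{a=1}^{n-1}(1-z^{e(q^a-1)})$. Since $\nu\equiv1\pmod p$, we have $\kappa_j-tm\nu=\kappa_{j+m}$. So
$$\Sigma=\Sigma^{\kappa}_{\Delta^m}:M(\mathrm{St}_{j+m})\to M(\mathrm{St}_j)$$
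is an $H_{t,c}$-homomorphism of degree $m\nu$. It is invertible wherever $\Delta\ne0$, hence injective, and it intertwines the operators $\Phi_a$ on its source and target.

Its cokernel $C$ is a torsion $S$-module of projective dimension one. So $C$ is Cohen–Macaulay of dimension $n-1$, both over $S$ and over $S[\Phi_1,\dots,\Phi_{n-1}]$. Put
$$N=C/(\Phi_1,\dots,\Phi_{n-1})C .$$
By Lemma 5, $N$ has zero fibre at every $v\ne0$, so it is finite dimensional. Thus $\Phi_1,\dots,\Phi_{n-1}$ is a homogeneous system of parameters on $C$, and hence a regular sequence.

It follows that the cone of $\Sigma$ between the two Koszul complexes on $\Phi_1,\dots,\Phi_{n-1}$ is a $G$-equivariant free resolution of $N$ over $S$. It is minimal, since $\Sigma$ and the $\Phi_a$ have positive degree. Hence
$$K_N=[\mathrm{St}_j]\,(1-[\delta^m]z^{m\nu})\,\Pi(z),\qquad(\operatorname{soc}N)\otimes\delta\cong\operatorname{Tor}^S_n(N,k)\cong\mathrm{St}_{j+m}.$$
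By Lemma 3, it remains to show that $L=L(\mathrm{St}_j)$ satisfies $\deg K_L\ge\deg\Pi+m\nu$.

### 3.4. The lower bound

Since $\kappa_j\notin t\mathbb F_p$, Lemma 2 gives
$$K_L=[\mathrm{St}_j]\sum_{b\in\mathbb Z/(q-1)}[\delta^b]\,f_b(z),\qquad f_b\in\mathbb Z[z].$$
Moreover, every exponent $d$ occurring in $f_b$ satisfies
$$\kappa_{j+b}+td=\kappa_j.\tag{7}$$
In particular, the exponents in each $f_b$ are congruent modulo $e$. By (4) and (F4), for every semisimple $g$ the polynomial $\prod(1-\gamma_iz)$ divides $\sum_b\delta(g)^bf_b(z)$.

Let $\gamma\in\overline{\mathbb F}_p^{\,\times}$ have degree $l$ over $\mathbb F_q$. Choose a semisimple $g'\in GL_{n-1}(\mathbb F_q)$ having $\gamma$ as an eigenvalue of multiplicity $\lfloor(n-1)/l\rfloor$. Take $g=g'\oplus(\beta)$ with $\beta\in\mathbb F_q^\times$. As $\beta$ varies, $\delta(g)$ runs through all $(q-1)$-th roots of unity. By Fourier inversion, each $f_b$ vanishes at $\gamma^{-1}$ to order at least $\lfloor(n-1)/l\rfloor$.

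By the congruence on exponents, the same holds at $\omega\gamma^{-1}$ for every complex $\omega$ with $\omega^e=1$. These points include all roots of $\Pi$, and $\Pi$ vanishes there to order exactly $\lfloor(n-1)/l\rfloor$. Hence $f_b=\Pi\phi_b$ for polynomials $\phi_b$, whose exponents still satisfy (7).

Now let $\gamma\in\mathbb F_{q^n}^\times$, and let $g$ be multiplication by $\gamma$ on $\mathbb F_{q^n}\cong V_{\mathbb F_q}$. Then $\delta(g)=\gamma^\nu$, and $\gamma$ is an eigenvalue of multiplicity $n/l>\lfloor(n-1)/l\rfloor$. Therefore
$$\sum_b\gamma^{b\nu}\phi_b(\gamma^{-1})=0 .$$
Sum this over $\gamma\in\mathbb F_{q^n}^\times$. We find that the coefficients of $z^d$ in $\phi_b$, taken over all pairs $(b,d)$ with $d\equiv b\nu\pmod{q^n-1}$, add up to zero.

The pair $(0,0)$ contributes $1$. So some pair with $d>0$ contributes as well. For that pair, $d=m'\nu$ with $m'>0$ and $m'\equiv b\pmod{q-1}$. By (7), $\kappa_{j+m'}+tm'=\kappa_j$, so $m'\ge m$. Thus $\deg K_L\ge\deg\Pi+m\nu$, and $L=N$.

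The dimension formula follows by letting $z\to1$ in the Hilbert series and using $\dim\mathrm{St}=q^{\binom n2}$. ∎

## 4. Proof of Theorem B

Under the hypotheses of Theorem B we have $\zeta(\tau)=0$. So $a_\ell\tau=0$ for all $\ell$, by Lemma 1.

### 4.1. An auxiliary module

Let $S'=k[x_1^e,\dots,x_n^e]=\operatorname{Sym}V^{(e)}$, graded so that $x_i^e$ has degree $1$. The group $G_\ell$ acts trivially on $S'/\alpha^eS'$. So
$$A_\alpha=\alpha^{-e}a_\ell\qquad(0\ne\alpha\in\ell)$$
is an operator of degree $-1$ on $S'\otimes\tau$. We have $gA_\alpha g^{-1}=A_{g\alpha}$. For $x\in V$, the commutator $[A_\alpha,x^e]$ acts as an element of $kG$.

Define $J_0=0$ and
$$J_d=\{f\in S'_d\otimes\tau:A_\alpha f\in J_{d-1}\text{ for all }\alpha\}.$$
By induction on the degree, $J=\bigoplus J_d$ is stable under $G$ and $S'$. Put $R=(S'\otimes\tau)/J$. For $f\in J$, formula (1) gives
$$D_yf=\sum_\ell\alpha(y)\alpha^{e-1}A_\alpha f\in SJ.$$
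Since $[y,x]\in kG$, the space $SJ$ is an $H_{t,c}$-submodule of $M(\tau)$. We obtain a quotient
$$N=M(\tau)/SJ=S\otimes_{S'}R,\qquad\chi_N=X(z)\,\chi_R(z^e).\tag{8}$$

**Proposition 7.** *Every nonzero $R_d$ is a simple $G$-module. The series $\chi_R$ is a polynomial of degree at most $\deg r_\tau$, and if the degrees are equal then $\chi_R=r_\tau$.*

The automorphism $(g_{ab})\mapsto(g_{ab}^e)$ of $G$ permutes the subgroups $G_\ell$. It identifies the construction of $R$ for $(e,c,\sigma^{(e)})$ with that for $(1,c',\sigma)$, where $c'_{b^e}=c_b$ and hence $\kappa'_j=\kappa_{ej}$. So it suffices to prove the proposition for $e=1$. **We assume $e=1$ in §4.2 and §4.3.**

### 4.2. Multiplication maps

**Lemma 8.**

(a) *For $1\le i\le n$, the space $\operatorname{Hom}_G(V\otimes\tau_{i,j},\tau_{i-1,j})$ is spanned by a nonzero $\mathbf G$-map $\mu$. If $v$ is a highest weight vector of $\tau_{i,j}$, then $\mu(x_b\otimes v)=0$ for $b<i$, and $\mu(x_i\otimes v)$ is a nonzero highest weight vector.*

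(b) *If $q=2$, then $\dim\operatorname{Hom}_G(V\otimes\mathrm{St},\mathrm{St})\le1$.*

Both statements hold trivially for $n=1$. The existence of $\mu$ is an instance of the modular branching rules (see [BK]), but we give a direct proof.

*Proof. Existence.* We may take $j=0$. Let $\lambda=(q-1)\rho-\omega_i$. Suppose $\sum_{a\le b}x_a\otimes w_a\in V\otimes F(\lambda)$ is a $\mathbf U_r$-fixed weight vector with $w_b\ne0$. Then $w_b$ is $\mathbf U_r$-fixed, so by (F3) the vector has weight $\lambda+\varepsilon_b$.

Modulo $p$, the number $\lambda_b-b+1$ equals $-n$ for $b\le i$ and $1-n$ for $b>i$. The $(-n)$-eigenspace of $\Omega$ contains $x_1\otimes v$. By Lemma 4 it therefore has a simple $\mathbf G$-submodule $F(\lambda+\varepsilon_b)$ with $b\le i$.

If $b<i$, then $\lambda+\varepsilon_b=\lambda'+q\omega_b$ with $\lambda'$ restricted. The submodule is then $F(\lambda')\otimes(\wedge^bV)^{(q)}$. It contains $\mathbf U_r$-fixed vectors whose weights differ by $q(\varepsilon_b-\varepsilon_{b+1})$, contradicting the first paragraph. So $b=i$. Contravariant duality fixes simple modules, and turns this submodule into a quotient. This gives $\mu$.

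*Uniqueness.* Let $\varphi:V\otimes\sigma\to\sigma'$ be a nonzero $G$-map with $\sigma,\sigma'$ simple, and let $v\in\sigma$ be a highest weight vector. Since $V\otimes v$ generates $V\otimes\sigma$, there is a least $b$ with $v'=\varphi(x_b\otimes v)\ne0$. The vector $v'$ is $U$-fixed, hence a highest weight vector. If $b$ is the same for all nonzero $\varphi$, then the Hom space has dimension at most one.

For the $\mathbf G$-map $\mu$, weights force $b=i$. If $q>2$, the same holds for every nonzero $G$-map in (a), because the $\varepsilon_b$ are distinct characters of the diagonal torus of $G$.

Let $q=2$. Let $G_a\cong SL_2(\mathbb F_2)$ be the subgroup acting on $V_a=\langle x_a,x_{a+1}\rangle$ and fixing the other basis vectors. For restricted $\lambda$, the highest weight vector of $F(\lambda)$ is fixed by $G_a$ if $\lambda_a=\lambda_{a+1}$. Otherwise it generates a copy of $V_a$, in which it corresponds to $x_a$.

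In either case, $x_a\otimes v$ generates a $G_a$-submodule of codimension at most one in $V_a\otimes kG_av$. So if $b\ge2$, then $v'$ spans a one-dimensional $G_{b-1}$-module, which must be trivial. There are three cases.

* If $\sigma'=\mathrm{St}$, this forces $b=1$. That proves (b), and (a) for $i=1$.
* If $1<i<n$, it forces $b\in\{1,i\}$. The value $b=1$ is impossible, because $G_i$ fixes $x_1\otimes v$ but not $v'$.
* If $i=n$, the dimension statement follows from the case $i=1$, since $\mathrm{St}^*\cong\mathrm{St}$ and $\tau_{n-1,0}^*\cong\tau_{1,0}$. ∎

### 4.3. Proof of Proposition 7

If $\tau$ is not one of the $\tau_{i,j}$, its width is at most $h-2$. Then $a_\ell$ kills $V\otimes\tau$ by Lemma 1(a), so $R=\tau$.

Now suppose that some graded piece $\sigma=R_d$ is isomorphic to $\tau_{i,j}$, with $1\le i\le n$. We find the possibilities for $R_{d+1}$. A bar denotes the corresponding module for $GL_{n-1}(\mathbb F_q)$. By (F2),
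$$Y:=kx_1\otimes\sigma^{U_1}\cong F(j)\boxtimes\bar\tau_{i-1,j}\cong(\tau_{i-1,j})_{U_1}.$$

The map $f\mapsto x_1\otimes A_{x_1}f$ is a $P$-map $R_{d+1}\to Y$. By the definition of $J$, its kernel contains no nonzero $G$-submodule. Let $\psi:V\otimes\sigma\to Y$ be its composite with the multiplication map. Then:

> $R_{d+1}$ is the quotient of $V\otimes\sigma$ by the largest $G$-submodule contained in $\ker\psi$.

Let $\phi:V\otimes\sigma\to Y$ be $\mu$ followed by the projection to $U_1$-coinvariants. The largest $G$-submodule contained in $\ker\phi$ is $\ker\mu$.

*Step 1. If $\kappa_j=0$, then $R_{d+1}=0$.*

Decompose $R_{d+1}$ into eigenspaces for the elements $d_b$. By equivariance, $A_{x_1}$ vanishes on all of them except possibly the one with character $b^j$. On that one it vanishes by (2), applied to eigenvectors in $S_{d+1}\otimes\tau$.

*Step 2. Unless $q=2$ and $i=n$, the piece $R_{d+1}$ is $0$ or $\tau_{i-1,j}$.*

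It suffices to show $\dim\operatorname{Hom}_P(V\otimes\sigma,Y)\le1$, for then $\psi$ is a multiple of $\phi$. Filtering $V$ by $kx_1$ bounds this dimension by $d_1+d_2$, where
$$d_1=\dim\operatorname{Hom}_P(\sigma_{U_1},\sigma^{U_1}),\qquad d_2=\dim\operatorname{Hom}_P((V/kx_1)\otimes\sigma_{U_1},Y).$$

Suppose $i<n$. Then
$$\sigma_{U_1}=F(j)\boxtimes\bar\tau_{i,j},\qquad\sigma^{U_1}=F(j-1)\boxtimes\bar\tau_{i-1,j}.$$
So $d_2=1$ by Lemma 8(a) for $GL_{n-1}$, and $d_1=0$ unless $q=n=2$. If $q=n=2$, then $\sigma$ and $Y$ are trivial, and $\operatorname{Hom}_P(V,k)$ is one-dimensional.

Suppose $i=n$. Then $\sigma_{U_1}\cong\sigma^{U_1}\cong F(j-1)\boxtimes\overline{\mathrm{St}}_{j-1}$, so $d_1=1$. For $q>2$, the action of the elements $d_b$ gives $d_2=0$. This proves Step 2. For $q=2$, Lemma 8(b) gives $d_2\le1$.

*Step 3. If $q=2$, $\sigma=\mathrm{St}$ and $\kappa_0\ne0$, then $R_{d+1}$ is $\mathrm{St}$ or $\tau_{n-1,0}$.*

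For nonzero $y\in\bigoplus\mathbb F_2y_i$, let $u'_y$ be the sum of the identity and all transvections of the form $x\mapsto x+(x,y)\alpha$. These are the elements $u_\ell$ with $\mathfrak h$ in place of $V$. Define a $G$-map
$$\mu':V\otimes\mathrm{St}\to\mathrm{St},\qquad\mu'(x\otimes w)=\sum_y(x,y)\,u'_yw .$$
For $0\ne x\in V_{\mathbb F_2}$, the operator $\mu'(x\otimes\cdot)=1-\sum_{(x,y)=0}u'_y$ is unipotent, by Lemma 1(b) and (c) applied to $\mathfrak h$.

Let $\phi'$ be $\mu'$ followed by the projection to $\mathrm{St}_{U_1}\cong Y$. The maps $\phi$ and $\phi'$ are independent, because the largest $G$-submodules in their kernels differ. Since $d_1+d_2\le2$, they form a basis of $\operatorname{Hom}_P(V\otimes\mathrm{St},Y)$.

Each of $\phi$, $\phi'$ and $\psi$ is nonzero on $x_1\otimes\mathrm{St}$:

* For $\phi$, apply the longest permutation $w_0$ to Lemma 8(a). This shows that $\mu(x_1\otimes w_0v)$ is a lowest weight vector, which survives in the coinvariants.
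* For $\phi'$, the operator $\mu'(x_1\otimes\cdot)$ is invertible.
* For $\psi$, we have $A_{x_1}(x_1w)=\kappa_0u_{\ell_1}w$.

All modules involved, and the operators $\kappa_0^{-1}A_\alpha$, are defined over $\mathbb F_2$. So we may take $\phi$, $\phi'$ and $\kappa_0^{-1}\psi$ to be defined over $\mathbb F_2$. Since $d_1=1$, the maps $\phi$ and $\phi'$ then agree on $x_1\otimes\mathrm{St}$, so $\phi+\phi'$ vanishes there. Hence $\kappa_0^{-1}\psi$ equals $\phi$ or $\phi'$. This proves Step 3.

*Step 4. Three consecutive pieces of $R$ cannot be $\tau_{i,j},\tau_{i-1,j},\tau_{i-2,j}$ with $2\le i\le n$. If $q=2$, they cannot all be $\mathrm{St}$.*

In the first case, let $v$ be a highest weight vector of the first piece. Lemma 8(a) gives $x_{i-1}v=0$ and $x_{i-1}(x_iv)\neq0$. This contradicts the commutativity of $S$.

In the second case, both multiplication maps are nonzero multiples of $\mu'$, by Lemma 8(b). So the unipotent operators $\mu'(x_1\otimes\cdot)$ and $\mu'(x_2\otimes\cdot)$ commute. As $p=2$, their sum is nilpotent. But their sum is the unipotent operator $\mu'((x_1+x_2)\otimes\cdot)$, a contradiction.

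*Conclusion.* Apply Steps 1–4 successively, starting from $R_0=\tau$ and using $\tau_{0,j}\cong\tau_{n,j+1}$. They show that $\chi_R$ is an initial segment of $r_\tau$, with one possible exception. In the fourth row of the table they also allow $\chi_R=[\tau]+[\mathrm{St}]z+[\tau_{n-1,0}]z^2$, which has smaller degree than $r_\tau$. This proves Proposition 7. ∎

### 4.4. Irreducibility

Now let $e$ be $1$ or $p$ again. Let $L=L(\tau)$, and let $N$ be as in (8).

The nonzero pieces of $R$ are simple and $R$ is generated in degree $0$. So its socle over $S'$ is its top piece. From the decomposition
$$N=\bigoplus_{0\le a_i<e}x_1^{a_1}\cdots x_n^{a_n}\otimes R$$
we get $\operatorname{soc}N=(x_1\cdots x_n)^{e-1}\otimes\operatorname{soc}R$. This is the top piece of $R$ twisted by a character, so it is a simple $G$-module.

Call $\mathrm{St}_j$ *forbidden* if $\kappa_j\ne0$. By Lemma 2 and the hypothesis on $c$, we have $K_L(z)=K'(z^e)$ for a polynomial $K'$ in which no forbidden module occurs.

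The map $\gamma\mapsto\gamma^e$ is injective on roots of unity of order prime to $p$. So (4) implies that $\prod(1-\gamma_i^ez)$ divides $K'(z)(g)$ for every semisimple $g$. Hence the power series $Q=\sum Q_dz^d$ defined by
$$K'(z)=Q(z)\sum_a(-z)^a[\wedge^aV^{(e)}]\tag{9}$$
is a polynomial. We have $Q_0=[\tau]$ and $\chi_L=X(z)Q(z^e)$.

Since $L$ is a quotient of $N$, comparing top degrees gives $\deg Q\le\deg\chi_R\le\deg r_\tau$. By Lemma 3 and Proposition 7, Theorem B follows once we show
$$\deg Q\ge\deg r_\tau .$$

**If $\deg r_\tau\ge1$, then $\deg Q\ge1$.** Here $\tau=\tau_{i,j}$ and $\mathrm{St}_j$ is forbidden. The module $\wedge^iV\otimes F((q-1)\rho-\omega_i)$ has highest weight $(q-1)\rho$. So $\mathrm{St}_j$ occurs in $\wedge^iV^{(e)}\otimes\tau$. By (9), $Q$ cannot be constant.

**If $\deg r_\tau\ge2$, then $\deg Q\ge2$.** Here $i=1$, and $\mathrm{St}_{j+e}$ is also forbidden. The coefficient of $z$ in $K'$ is $Q_1-[V^{(e)}\otimes\tau]$. So $\mathrm{St}_j$ has positive multiplicity in $Q_1$. The leading coefficient of $K'$ is $\pm[\delta^e]$ times that of $Q$, so
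$$\mathrm{St}_j\text{ does not occur in the leading coefficient of }Q.\tag{10}$$
Thus $\deg Q\ge2$.

**If $\deg r_\tau=3$, then $\deg Q\ge3$.** Here $q=2$, $\tau=\tau_{1,0}$, $V^{(e)}\cong V$ and $R_1=\mathrm{St}$. We first show that $Q_1=[\mathrm{St}]$. For $t=0$ this holds because $L_1$ is a nonzero quotient of $R_1$.

Let $t=1$, and put $I=\ker(N_2\to L_2)$. Comparing characters gives $M(\tau)_1=N_1=L_1$ and $[I]=[\mathrm{St}]-Q_1$. So $\mathfrak h$ kills $I$, and $I$ has no Steinberg composition factor. Suppose $f\ne0$ lies in a simple $G$-submodule of $I$, and lift it to $\tilde f\in M(\tau)_2$. By Lemma 1(a), $a_\ell f=0$. So the element $\alpha^{-1}a_\ell\tilde f$ of $N_1$ is killed by $\alpha$.

But $\alpha:N_1\to N_2$ is injective. To see this, take $\alpha=x_1$. By the decomposition of $N$ above, it suffices that $\mu(x_1\otimes\cdot):\tau\to\mathrm{St}$ be injective. Its kernel is $U$-stable and does not contain the highest weight vector, so it is zero by (F2).

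Hence $a_\ell\tilde f=0$ for all $\ell$, and (1) gives $\partial_y\tilde f=D_y\tilde f=0$ for all $y$. So $\tilde f\in S'\otimes\tau$ and $f\in R_1=\mathrm{St}$, a contradiction. Thus $I=0$ and $Q_1=[\mathrm{St}]$.

For both values of $t$, the coefficient of $z^2$ in $K'$ is therefore
$$Q_2-[V\otimes\mathrm{St}]+[\wedge^2V\otimes F(\rho-\omega_1)].$$
The map $\mu'$ shows that $\mathrm{St}$ occurs in $V\otimes\mathrm{St}$. We claim that it does not occur in the last term.

Let $F(\lambda)$ be a $\mathbf G$-composition factor of $\wedge^2V\otimes F(\rho-\omega_1)$. The coordinates of $\lambda$ lie in $[0,n-1]$ and have sum $\binom n2+1$. So $F(\lambda)$ has width at most $h=n-1$, and $\lambda\notin\rho+\mathbb Z\omega_n$. If $\lambda$ is restricted, its width is therefore less than $h$. If not, (F3) shows that $F(\lambda)$ agrees on $G$ with an untwisted tensor product of strictly smaller width. In both cases $u_\ell$ kills $F(\lambda)$, which proves the claim.

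So $\mathrm{St}$ has positive multiplicity in $Q_2$, and (10) gives $\deg Q\ge3$. This completes the proof of Theorem B. ∎

## 5. The excluded hyperplanes and the generic locus

**Proposition 9.** *Let $t=1$ and $\kappa_j=-d$ with $1\le d\le p-1$. Let $\tau=F((q-1)\rho-d\varepsilon_1)\otimes\delta^j$, with highest weight vector $v$. Then $f=x_1^d\otimes v\in M(\tau)$ is killed by all Dunkl operators.*

The formula of Theorem B would give $L(\tau)_d=M(\tau)_d$, since $d<p$. So that formula fails for this $\tau$.

*Proof.* The vector $f$ is $\mathbf U$-fixed of weight $\lambda=(q-1)\rho+j\omega_n$. By (F4) it generates a copy of $\mathrm{St}_j$, and it lies in the image of $\widehat U=\sum_{g\in U}g$. The map
$$D=\sum_i x_i\otimes D_{y_i}:M(\tau)_d\to V\otimes M(\tau)_{d-1}$$
is $G$-equivariant, so $Df$ also lies in the image of $\widehat U$.

Write $\widehat U$ as a product of sums over root subgroups. As in Lemma 1, it raises weights in the dominance order by at least $(q-1)\sum_{\beta>0}\beta=\lambda-w_0\lambda$. All weights of $V\otimes M(\tau)_{d-1}$ lie between $w_0\lambda$ and $\lambda$. Hence $Df$ has weight $\lambda$, that is, $Df=b\,x_1\otimes x_1^{d-1}\otimes v$ for some $b\in k$.

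By (3), $bf=\sum x_iD_{y_i}f=(d+\kappa_j)f=0$. So $Df=0$. ∎

*Proof of Theorem C.* Suppose $0,\kappa_0,\dots,\kappa_{q-2}$ are distinct modulo $t\mathbb F_p$. Then Theorems A and B apply, all $\kappa_j$ are nonzero, and $m=e(q-1)$. So the characters are constant on this dense open set, and these are their generic values.

Outside this set, one of the following holds.

1. We have $t=1$ and some $\kappa_j\in\mathbb F_p^\times$. Then Proposition 9 gives a non-generic character.
2. Case 1 does not hold, and some $\kappa_j=0$. Then the character of $L(\tau_{1,j})$ is non-generic by Theorem B.
3. No $\kappa_j$ lies in $t\mathbb F_p$, but $\kappa_{j'}-\kappa_j\in t\mathbb F_p$ for some $j'\ne j$. By the Chinese remainder theorem, the integer $m$ of Theorem A is then less than $e(q-1)$. So the character of $L(\mathrm{St}_j)$ is non-generic. ∎

## References

[BB] M. Balagović and J. Barnes, *Representations of the rational Cherednik algebra $H_{t,c}(S_3,\mathfrak h)$ in positive characteristic*, arXiv:2307.06603.

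[BC1] M. Balagović and H. Chen, *Representations of rational Cherednik algebras in positive characteristic*, J. Pure Appl. Algebra 217 (2013), 716–740; arXiv:1107.0504.

[BC2] M. Balagović and H. Chen, *Category $\mathcal O$ for rational Cherednik algebras $H_{t,c}(GL_2(\mathbb F_p),\mathfrak h)$ in characteristic $p$*, arXiv:1107.5996.

[BK] J. Brundan and A. Kleshchev, *On translation functors for general linear and symmetric groups*, Proc. London Math. Soc. 80 (2000), 75–106.

[EV] P. Etingof and A. Varchenko, *$p$-curvature of periodic pencils of flat connections*, arXiv:2401.05652.

[He] F. Herzig, *The classification of irreducible admissible mod $p$ representations of a $p$-adic $GL_n$*, Invent. Math. 186 (2011), 373–434; arXiv:1005.1713.

[Hu] J. E. Humphreys, *Modular Representations of Finite Groups of Lie Type*, LMS Lecture Note Series 326, Cambridge University Press, 2006.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., American Mathematical Society, 2003.

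[Ka] N. M. Katz, *Nilpotent connections and the monodromy theorem: applications of a result of Turrittin*, Publ. Math. IHÉS 39 (1970), 175–232.
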